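# Nonlocal perimeters in periodic media: the sharp threshold for homogenization, rates, and the stable norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Novaga, Valdinoci and Villa proved that a nonlocal perimeter with a radial kernel of fractional type and a small periodic forcing Γ-converges to an anisotropic perimeter. We extend this to all translation-invariant kernels with finite first moment, and to periodic kernels lying between two such kernels. We replace smallness of the forcing by a sharp threshold. Below the threshold we prove compactness, a rate of Γ-convergence, and quantitative convergence to the Wulff shape. We also construct planelike minimizers for integrable kernels and, for positive kernels, determine exactly where the stable norm is differentiable.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and $Q=(0,1)^n$. Let $g\in L^\infty(\mathbb R^n)$ be $\mathbb Z^n$-periodic with $\int_Qg=0$. Let $K\ge0$ be measurable, symmetric and *periodic*, meaning that $K(x+\lambda,y+\lambda)=K(x,y)$ for $\lambda\in\mathbb Z^n$. Put
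$$Df(x,y)=f(x)-f(y),\qquad d\mu_\varepsilon=\tfrac12\varepsilon^{-n-1}K(\tfrac x\varepsilon,\tfrac y\varepsilon)\,dx\,dy,\qquad \mu=\mu_1,\qquad g_\varepsilon=\varepsilon^{-1}g(\cdot/\varepsilon).$$

Throughout, $\Omega$ is either a bounded Lipschitz open set or $\mathbb R^n$. Let $\Omega_\sharp=(\Omega^c\times\Omega^c)^c$, and let $U_\varepsilon$ be the union of the cells $\varepsilon(\lambda+Q)$ contained in $\Omega$. The energy of [DNVV] is
$$\mathscr F_\varepsilon(f)=\int_{\Omega_\sharp}|Df|\,d\mu_\varepsilon+\int_{U_\varepsilon}g_\varepsilon f\,dx,\qquad \mathscr F_\varepsilon(E)=\mathscr F_\varepsilon(\chi_E).$$
When $\Omega=\mathbb R^n$ we denote it by $J_\varepsilon$ and consider only sets of finite measure.

A set $E$ is a *class-A minimizer* if, for every ball $B$, the quantity $\int_{B_\sharp}|D\chi_E|\,d\mu+\int_{E\cap B}g$ is finite and minimal among sets equal to $E$ outside $B$. It is *planelike* if it lies between two parallel half-spaces.

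### 1.2 Previous results

For local perimeters, planelike minimizers were constructed by Caffarelli and de la Llave [CL]. The approach to homogenization through a cell problem is due to Chambolle and Thouroude [CT]. Differentiability of the stable norm was characterized by Auer and Bangert [AuB] and by Chambolle, Goldman and Novaga [CGN].

The main theorem of [DNVV] states that $\mathscr F_\varepsilon$ Γ-converges to an anisotropic perimeter. It assumes that $K$ is translation and rotation invariant, that $K\ge\kappa_3>0$ on $Q\times Q$, and that
$$\kappa_1|h|^{-n-2s_1}\chi_{\{|h|<r_0\}}\le K(h,0)\le\kappa_2\min\{|h|^{-n-2s_1},|h|^{-n-2s_2}\},\qquad 0<s_1<\tfrac12<s_2<1.$$
The proof requires $\|g\|_\infty\le\kappa_3/2$ and further smallness conditions on $g$. That paper leaves open compactness, convergence to the Wulff shape, planelike minimizers for integrable kernels, and differentiability of the stable norm.

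Without forcing, the closest results are the following.

- Alicandro, Fusco and Leone [AFL] prove compactness and qualitative homogenization, for any finite number of phases, when the periodic kernel is comparable to a radial one.
- Cozzi and Valdinoci [CV] construct planelike minimizers for periodic kernels of fractional type.
- For lattice systems, Chambolle and Kreutz [CK] prove a cell formula and differentiability in totally irrational directions. They leave open the expected non-differentiability in other directions.

### 1.3 New results

Our standing assumption is
$$k_0(x-y)\le K(x,y)\le k(x-y),\qquad k_0,k\ge0\text{ even},\qquad \int k_0>0,\qquad\int|h|\,k(h)\,dh<\infty. \tag{K}$$
Every nonzero translation-invariant kernel with finite first moment satisfies (K).

For a periodic function $F(x,y)$ write $\langle F\rangle=\int_{Q\times\mathbb R^n}F\,d\mu$. Let $X$ be the space of periodic $u\in L^1_{\rm loc}$ with $\langle|Du|\rangle<\infty$, and let $\ell_p(x)=p\cdot x$. Define
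$$\theta=\sup_{u\in X\text{ nonconstant}}\frac{|\int_Qgu|}{\langle|Du|\rangle},\qquad \mathcal E_p(u)=\langle|D(\ell_p+u)|\rangle+\int_Qgu,\qquad\phi(p)=\inf_X\mathcal E_p .$$
The number $\theta$ is a norm of $g$. By the coarea formula it can be computed on characteristic functions, so it is a Cheeger-type ratio.

With $b=\int_Qx\,g(x)\,dx$ and $\nu_E$ the inner normal, set
$$\mathscr F(E)=\int_{\partial^*E\cap\Omega}\big(\phi(\nu_E)+b\cdot\nu_E\big)\,d\mathcal H^{n-1}.$$
When $\Omega=\mathbb R^n$ the linear term integrates to zero, and we write $P_\phi(E)$. All Γ-limits are taken in $L^1_{\rm loc}(\mathbb R^n)$ as $\varepsilon\to0$.

**Theorem A (sharp homogenization).**

1. If $\theta>1$, the Γ-limit of $\mathscr F_\varepsilon$ is identically $-\infty$.
2. If $\theta\le1$, then $J_\varepsilon$ Γ-converges to $P_\phi$ at every set of finite perimeter.
3. Let $\theta\le1$ and let $\Omega$ be bounded. Then $\mathscr F_\varepsilon$ Γ-converges to $\mathscr F$ at every set of finite perimeter in $\Omega$ if and only if
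$$\liminf\mathscr F_\varepsilon(S_\varepsilon)\ge0\quad\text{whenever }|\Omega\cap S_\varepsilon|\to0\text{ or }|\Omega\setminus S_\varepsilon|\to0. \tag{B}$$
4. If $\theta<1$, every sequence $E_j$ with $\varepsilon_j\to0$ and $\sup_j\mathscr F_{\varepsilon_j}(E_j)<\infty$ has a subsequence converging in $L^1_{\rm loc}(\Omega)$ to a set of finite perimeter in $\Omega$. In particular, the Γ-limit is $+\infty$ at sets of infinite perimeter. If $\theta=1$ and $\int k_0=\infty$, compactness fails.

This contains the main theorem of [DNVV]. Indeed, under its hypotheses, every $S\subset Q$ satisfies
$$\Big|\int_Sg\Big|\le\kappa_3|S||Q\setminus S|\le\iint_{S\times(Q\setminus S)}K.$$
Summing over cells gives $\mathscr F_\varepsilon\ge0$, and hence (B). Moreover $\sum_\lambda K(x,y+\lambda)\ge2^n\kappa_3$ a.e., so $\theta\le2^{-n}$. By uniqueness of Γ-limits, $\phi+\ell_b$ is then the stable norm of [DNVV].

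The moment condition cannot be weakened. If $K=K(x-y)$ and $g=0$, Jensen's inequality gives $\phi(p)=\frac12\int|p\cdot h|K(h)\,dh$. Condition (B) excludes boundary layers of negative energy. It can fail even when $\theta<1$; see §4.5.

To state the rate, define
$$\omega(N)=\frac1N+\int|h|\min\Big\{1,\frac{|h|}N\Big\}k(h)\,dh,\qquad\delta(t)=\min_{N\in\mathbb N}\big(tN+\omega(N)\big).$$
Then $\delta(t)\to0$ as $t\to0$. If $k$ has finite second moment, $\delta(t)=O(t^{1/2})$. For the kernels of [DNVV], $\delta(t)=O(t^{1-1/(2s_2)})$.

**Theorem B (rate).** Let $\theta<1$. There is $C$ such that the following hold for all $\varepsilon,L>0$, with all sets of finite measure.

1. For every $E$ there is $F$ with $P_\phi(F)+L|E\Delta F|\le(1+C\delta(L\varepsilon))\,J_\varepsilon(E)$.
2. For every $F$ of finite perimeter there is $E$ with $J_\varepsilon(E)+L|E\Delta F|\le(1+C\delta(L\varepsilon))\,P_\phi(F)$.

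Let $W=\{\xi:\xi\cdot p\le\phi(p)\text{ for all }p\}$ and $\gamma=n|W|^{1/n}$. With our orientation, the Wulff shape is $-W$. Put $A(E)=\inf_x|E\Delta(x-rW)|/|E|$, where $r>0$ and $|rW|=|E|$.

**Corollary C (Wulff shape).** Let $\theta<1$, let $m$ be large, and put $\delta_m=\delta(m^{-1/n})$. Every $E$ with $|E|=m$ satisfies
$$J_1(E)\ge\gamma m^{1-1/n}\big(1+c_nA(E)^2-C\delta_m\big),$$
and $\inf_{|E|=m}J_1(E)\le\gamma m^{1-1/n}(1+C\delta_m)$. In particular, volume-constrained minimizers satisfy $A(E)\le C\delta_m^{1/2}$. So do all sets of volume $m$ whose energy is within $\delta_mm^{1-1/n}$ of the infimum.

**Theorem D (planelike minimizers).** Let $\theta<1$ and $p\ne0$. Then $\mathcal E_p$ has a minimizer. For every minimizer $u$, all the sets $\{\ell_p+u>t\}$ are class-A minimizers. Suppose in addition that one of the following holds:

- (a) $k\in L^1$;
- (b) $K$ is translation invariant;
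- (c) $k_0(h)\ge c|h|^{-n-s}$ near $0$, for some $s\in(0,1)$.

Then $\operatorname{osc}u\le M|p|$ with $M$ independent of $p$, so these sets are planelike with uniform width. If $\theta>1$, there is no planelike class-A minimizer.

Finally, let $L_p=p^\perp\cap\mathbb Z^n$ and $V_p=\operatorname{span}L_p$. Fix a minimizer $u$ of $\mathcal E_p$ and put $v=\ell_p+u$. Let $\mathcal M_p$ be the family of $L_p$-periodic class-A minimizers $E$ such that $\{v>t\}\subset E\subset\{v\ge t\}$ for some $t$. A *gap* is a pair $E^-\subsetneq E^+$ in $\mathcal M_p$ with no element of $\mathcal M_p$ strictly between them. Sets are always identified modulo null sets.

**Theorem E (the stable norm).** Let $\theta<1$ and $p\neq0$.

1. The subdifferential $\partial\phi(p)$ lies in a translate of $V_p$. In particular, $\phi$ is differentiable at $p$ if $L_p=\{0\}$.

Assume now that $K>0$ a.e.

2. We have $\phi(p+q)<\phi(p)+\phi(q)$ unless $q\in[0,\infty)p$. Thus $\partial W$ is $C^1$.
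3. The family $\mathcal M_p$ is totally ordered and independent of $u$. If it has no gap, $\phi$ is differentiable at $p$. If it has a gap, $\dim\partial\phi(p)=\dim V_p$.
4. For a residual set of $g$ in $\{g\in C(\mathbb T^n):\int_Q g=0,\ \theta<1\}$, the body $W$ has an $(n-1)$-dimensional facet in every rational direction.

We do not claim that the rate is optimal, and we do not address the existence of volume-constrained minimizers.

**Method and credit.** All proofs use dual solutions of the cell problem, which we call flows. No density estimates or regularity theory are needed. We borrow the following ideas:

- duality for the cell problem, and the study of plateaus and heteroclinic sets, from [CT, AuB, CGN, CK];
- nonlocal calibrations from [Ca, Pa, DNVV];
- the two-step argument in Lemma 1 from [AB];
- the smoothing of correctors from [ZP];
- generic uniqueness from [Ma].

## 2. Flows

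Write $\bar f(x,y)=\frac12(f(x)+f(y))$, so that $D(\psi f)=\bar\psi Df+\bar fD\psi$. Put $[f]_\varepsilon=\int|Df|\,d\mu_\varepsilon$. By "coarea" we mean the identities
$$Df=\int D\chi_{\{f>t\}}\,dt,\qquad|Df|=\int|D\chi_{\{f>t\}}|\,dt.$$
Splitting $\mathbb R^n$ into cells shows that $\langle F(x,y)\rangle=\langle F(y,x)\rangle$ for periodic $F$.

For $F\ge0$, assumption (K) gives
$$\int F\,d\mu_\varepsilon\le\frac1{2\varepsilon}\int k(h)\int F(x,x+\varepsilon h)\,dx\,dh.$$
With $R\psi(x,y)=D\psi(x,y)-\nabla\psi(x)\cdot(x-y)$, it follows that
$$[f]_\varepsilon\le C|\nabla f|(\mathbb R^n),\qquad\int|R\psi|\,d\mu_\varepsilon\le\int\min\{|h|\|\nabla\psi\|_1,\ \varepsilon|h|^2\|\nabla^2\psi\|_1\}\,k(h)\,dh. \tag{1}$$
It also follows that, for bounded $\Omega$ and $d>0$,
$$\mu_\varepsilon(\Omega_\sharp\cap\{|x-y|\ge d\})\le\frac{|\Omega|}d\int_{|h|\ge d/\varepsilon}|h|k\longrightarrow0. \tag{2}$$

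Thus changing a set outside the $d$-neighbourhood of $\Omega$ changes $\mathscr F_\varepsilon$ by $o(1)$. Letting $d\to0$ slowly, we see that for bounded $\Omega$ the Γ-limits in $L^1(\Omega)$ and in $L^1_{\rm loc}(\mathbb R^n)$ coincide.

We will also use
$$\Big|\int_{U_\varepsilon}g_\varepsilon\psi-b\cdot\int_{U_\varepsilon}\nabla\psi\Big|\le C\varepsilon\|\nabla^2\psi\|_1. \tag{3}$$
On each cell the difference vanishes for affine $\psi$, so (3) follows from Poincaré's inequality.

**Lemma 1.** If $S'$ is the $(|h|+C\varepsilon)$-neighbourhood of $S\subset\mathbb R^n$, then
$$\int_S|f(x+h)-f(x)|\,dx\le C(\varepsilon+|h|)\int_{S'\times S'}|Df|\,d\mu_\varepsilon. \tag{4}$$
Consequently, for $u\in X$,
$$\iint_{Q\times Q}|Du|\,dx\,dy\le C\langle|Du|\rangle,\qquad|p|\le C\langle|D(\ell_p+u)|\rangle. \tag{5}$$

*Proof.* By scaling, take $\varepsilon=1$. Choose a bounded set $B=-B$ of positive measure on which $k_0\ge c>0$. There is $h_0>0$ such that $|B\cap(B+h)|\ge|B|/2$ for $|h|\le h_0$. For such $h$, average the inequality
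$$|f(x+h)-f(x)|\le|f(x+a)-f(x)|+|f(x+a)-f(x+h)|$$
over $a\in B\cap(B+h)$ and integrate over $S$. This proves (4) for $|h|\le h_0$. A general $h$ is a sum of $\lceil|h|/h_0\rceil$ such steps.

For (5), take $S=Q$. Use $f=u$ with $|h|\le\sqrt n$, and then $f=\ell_p+u$ with $h$ a coordinate vector. ∎

A *flow* is a periodic antisymmetric function $z(x,y)$ with $|z|\le1$ and
$$\langle zDu\rangle+\int_Qgu=0\qquad\text{for all }u\in X.$$
Its *flux* is $\xi(z)=\langle z(x,y)(x-y)\rangle\in\mathbb R^n$. The *excess* of a function $f$ is
$$e_z(f)=|Df|-zDf\ge0.$$
The excess is sublinear in $f$ and satisfies the coarea formula. For $u\in X$,
$$\langle e_z(\ell_p+u)\rangle=\mathcal E_p(u)-\xi(z)\cdot p. \tag{6}$$
In integrals against $\mu_\varepsilon$, flows are always evaluated at $(x/\varepsilon,y/\varepsilon)$.

**Lemma 2.** Let $\theta\le1$. Then $\phi$ is the support function of $W$, and $W$ is the set of fluxes of flows. Moreover, there is a flow $\sigma$ with $|\sigma|\le\theta$.

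*Proof.* We have $\phi(0)=0$ and $|\mathcal E_p-\mathcal E_q|\le C|p-q|$. Also $\mathcal E_p(u)$ is sublinear in $(p,u)$. Hence $\phi$ is finite and sublinear, so it is the support function of $W$. By (6), every flux lies in $W$.

Conversely, let $\xi\in W$. Then $\xi\cdot p-\int_Qgu\le\langle|D(\ell_p+u)|\rangle$ for all $(p,u)$. Therefore
$$D(\ell_p+u)\longmapsto\xi\cdot p-\int_Qgu$$
is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(Q\times\mathbb R^n,\mu)$. By Hahn–Banach it is represented by a function bounded by $1$. Extend this function periodically and take its antisymmetric part. The result is a flow with flux $\xi$.

The same argument for $Du\mapsto-\int_Qgu$, which has norm $\theta$, gives $\sigma$. ∎

Let $f\in L^1(\mathbb R^n)$ with $[f]_\varepsilon<\infty$. Testing a flow $z$ with $\sum_\lambda f(\varepsilon(\cdot+\lambda))\in X$ gives
$$\int g_\varepsilon f=-\int zDf\,d\mu_\varepsilon,\qquad\text{hence}\qquad J_\varepsilon(f)=\int e_\sigma(f)\,d\mu_\varepsilon\ge(1-\theta)[f]_\varepsilon. \tag{7}$$

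Put $\phi_0(p)=\phi(p)-\xi(\sigma)\cdot p$. Then $P_\phi=P_{\phi_0}$, and (5) and (6) give
$$\phi_0(p)\ge c(1-\theta)|p|. \tag{8}$$

Now let $0\le\psi\in C_c^\infty(\mathbb R^n)$, and let $f$ be bounded with $\int\bar\psi|Df|\,d\mu_\varepsilon<\infty$. Apply (7) to $\psi f$ and use the symmetry of $zD\psi$. This gives our basic identity, valid for every flow $z$:
$$J^\psi_\varepsilon(f):=\int\bar\psi|Df|\,d\mu_\varepsilon+\int\psi g_\varepsilon f=\int\bar\psi\,e_z(f)\,d\mu_\varepsilon-\int f(x)\,zD\psi\,d\mu_\varepsilon. \tag{9}$$

**Lemma 3.** Let $f_\varepsilon$ be uniformly bounded with $f_\varepsilon\to f$ in $L^1_{\rm loc}$. Let $\psi\in C_c^\infty$ and let $z$ be a flow. Then
$$\int f_\varepsilon(x)\,zD\psi\,d\mu_\varepsilon\to\int f\,\xi(z)\cdot\nabla\psi,\qquad\limsup\int|f_\varepsilon(x)||D\psi|\,d\mu_\varepsilon\le C\int|f||\nabla\psi|.$$

*Proof.* By (1) we may replace $D\psi$ by $\nabla\psi(x)\cdot(x-y)$. The second claim follows at once. The first integral becomes $\int f_\varepsilon\nabla\psi\cdot Y_z(x/\varepsilon)\,dx$, where
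$$Y_z(x)=\tfrac12\int z(x,y)(x-y)K(x,y)\,dy.$$
The field $Y_z$ is bounded and periodic with mean $\xi(z)$, so $Y_z(\cdot/\varepsilon)\rightharpoonup^*\xi(z)$. ∎

## 3. Quantitative estimates

Fix $0\le\rho_1\in C_c^\infty$ with $\sum_\lambda\rho_1(\cdot+\lambda)=1$; a mollification of $\chi_Q$ will do. Let $\rho_r=r^{-n}\rho_1(\cdot/r)$. For $N\in\mathbb N$ we also have $\sum_\lambda\rho_N(\cdot+\lambda)=1$. Hence, for every $a\in\mathbb R^n$ and all periodic $F(x,y)$ and $H(x)$,
$$\int\rho_{N\varepsilon}(x-a)\,\varepsilon F(\tfrac x\varepsilon,\tfrac y\varepsilon)\,d\mu_\varepsilon=\langle F\rangle,\qquad\int\rho_{N\varepsilon}(x-a)H(\tfrac x\varepsilon)\,dx=\int_QH. \tag{10}$$

### 3.1 Proof of Theorem B(1)

By scaling, take $\varepsilon=1$. Let $f=\chi_E$. We may assume that $[f]:=[f]_1$ is finite. Put $\rho=\rho_N$ and
$$\psi_a(x)=\rho(a-x),\qquad H_a(x)=(f(x)-f(a))\nabla\psi_a(x).$$
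Then $-\int H_a=\nabla(\rho*f)(a)$.

Let $z$ be a flow and $Y=Y_z-Y_\sigma$. Subtract the identities (9) for $z$ and $\sigma$, and use $\int(z-\sigma)D\psi_a\,d\mu=0$. We obtain
$$\begin{aligned}\int\bar\psi_ae_\sigma(f)\,d\mu&\ge-\int(f(x)-f(a))(z-\sigma)D\psi_a\,d\mu\\&\ge-\int H_a\cdot Y\,dx-2\int|f(x)-f(a)||R\psi_a|\,d\mu.\end{aligned}$$
By periodicity,
$$\int_Q\int H_a(x+h)\cdot Y(x)\,dx\,dh=(\xi(z)-\xi(\sigma))\cdot\int H_a.$$
Since $|Y|\le C$, taking the supremum over $z$ gives
$$\phi_0(\nabla(\rho*f)(a))\le\int\bar\psi_ae_\sigma(f)\,d\mu+C\int_Q\|H_a-H_a(\cdot+h)\|_1\,dh+2\int|f(x)-f(a)||R\psi_a|\,d\mu. \tag{11}$$

We integrate (11) in $a$. By (7), the first term on the right gives $J_1(E)$.

For the second term, note that
$$|H_a(x)-H_a(x+h)|\le|f(x)-f(a)||\nabla\psi_a(x)-\nabla\psi_a(x+h)|+|f(x)-f(x+h)||\nabla\psi_a(x+h)|.$$
By (4), for $h\in Q$ the integral of this in $(a,x)$ is at most $CN[f]N^{-2}+C[f]N^{-1}$.

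For the third term, substitute $s=a-x$ and use (4). Its integral in $a$ is at most
$$C[f]\int k(h)\int(1+|s|)\,|\rho(s)-\rho(s-h)-\nabla\rho(s)\cdot h|\,ds\,dh.$$
The inner integral is at most $C|h|^2/N$ if $|h|\le N$, and at most $C|h|$ otherwise.

By (7), $[f]\le CJ_1(E)$. Together with (4), this yields
$$\int\phi_0(\nabla(\rho*f))\le(1+C\omega(N))J_1(E),\qquad\|\rho*f-f\|_1\le CNJ_1(E).$$
Let $F_t=\{\rho*f>t\}$. The classical coarea formula gives
$$\int_0^1\big(P_\phi(F_t)+L|F_t\Delta E|\big)\,dt\le\big(1+C\omega(N)+CLN\big)J_1(E).$$
It remains to optimize in $N$ and choose $t$. ∎

### 3.2 The recovery construction

Let $\theta\le1$ and $\eta\in(0,1]$. Choose a Borel family $(u_\nu)_{|\nu|=1}$ of bounded mean-zero elements of $X$, taking finitely many values, with
$$\mathcal E_\nu(u_\nu)\le\phi(\nu)+\eta.$$
This is possible by truncation and by the Lipschitz dependence of $\mathcal E_\nu$ on $\nu$. Put $v_\nu=\ell_\nu+u_\nu$ and $\Lambda=1+\max_\nu\|u_\nu\|_{L^1(Q)}$. If $\theta<1$, then (5) and (6) bound $\Lambda$ independently of $\eta$.

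Let $f\in BV(\mathbb R^n)$, with polar decomposition $\nabla f=\nu\,\mathfrak m$. With $\rho=\rho_{N\varepsilon}$, define
$$\tilde f(x)=(\rho*f)(x)+\varepsilon\int\rho(x-a)\,u_{\nu(a)}(x/\varepsilon)\,d\mathfrak m(a).$$

**Lemma 4.** We have $\|\tilde f-f\|_1\le C\Lambda N\varepsilon\,\mathfrak m(\mathbb R^n)$ and
$$D\tilde f(x,y)=\int\rho(x-a)\,\varepsilon Dv_{\nu(a)}(\tfrac x\varepsilon,\tfrac y\varepsilon)\,d\mathfrak m(a)+\mathcal R(x,y),\qquad\int|\mathcal R|\,d\mu_\varepsilon\le C\Lambda\,\omega(N)\,\mathfrak m(\mathbb R^n).$$

*Proof.* The first bound follows from (10) and the usual estimate for mollifiers. Since $\nabla(\rho*f)(x)=\int\rho(x-a)\nu(a)\,d\mathfrak m(a)$, the formula for $D\tilde f$ holds with
$$\mathcal R=R(\rho*f)+\varepsilon\int u_{\nu(a)}(y/\varepsilon)\big(\rho(x-a)-\rho(y-a)\big)\,d\mathfrak m(a).$$
The first term is estimated by (1). For the second, scale to $\varepsilon=1$. Then $|\nabla\rho|\le CN^{-n-1}$, and any translate of $\operatorname{supp}\rho$ meets at most $CN^n$ cells. Hence
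$$\int|u_\nu(y)|\,|\rho(y+h-a)-\rho(y-a)|\,dy\le C\Lambda|h|/N.$$
Integrate this against $k(h)\,dh\,d\mathfrak m(a)$. ∎

*Proof of Theorem B(2).* Take $f=\chi_F$ and $\eta=1/N$, and let $E_t=\{\tilde f>t\}$. By coarea, Lemma 4, (6), (7) and (10),
$$\int_0^1J_\varepsilon(E_t)\,dt\le\int e_\sigma(\tilde f)\,d\mu_\varepsilon\le\int\big(\phi_0(\nu)+C\omega(N)\big)\,d\mathfrak m.$$
Also $\int_0^1|E_t\Delta F|\,dt\le\|\tilde f-f\|_1\le CN\varepsilon\,\mathfrak m(\mathbb R^n)$. By (8), $\mathfrak m(\mathbb R^n)\le CP_\phi(F)$. Optimize in $N$ and choose $t$. ∎

### 3.3 Proof of Corollary C

The quantitative Wulff inequality [FMP] states that every set $F$ of finite measure and finite perimeter satisfies
$$P_\phi(F)\ge G(F):=\gamma|F|^{1-1/n}\big(1+c_nA(F)^2\big).$$
We rescale to unit volume, with $\varepsilon=m^{-1/n}$ and $\delta=\delta(\varepsilon)$. Note that $\delta\ge2\sqrt\varepsilon$, and that $\delta(L\varepsilon)\le L\delta$ for $L\ge1$.

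*Lower bound.* Both $|F|$ and $|F|A(F)$ are Lipschitz for the distance $|E\Delta F|$, and $A\le2$. So there is a constant $L$ such that $G(E)\le G(F)+L|E\Delta F|$ for all $F$, whenever $\frac14\le|E|\le2$. Theorem B(1) then gives
$$J_\varepsilon(E)\ge G(E)-C\delta\qquad\text{if }\tfrac14\le|E|\le2. \tag{12}$$

*Upper bound.* Apply Theorem B(2), with a large fixed $L$, to a Wulff shape $F$ of volume $V\in[\frac12,1]$. We get $E$ with
$$J_\varepsilon(E)+L|E\Delta F|\le\gamma V^{1-1/n}+C\delta.$$
This first gives $|E\Delta F|\le\frac14$. Then (12) gives $|E\Delta F|\le C_1\delta$, with $C_1$ independent of $V$. Choose $V=1-C_1\delta$. Then $1-2C_1\delta\le|E|\le1$ and $J_\varepsilon(E)\le\gamma+C\delta$.

It remains to correct the volume. Let $E^j=E+(j\varepsilon,0,\dots,0)$. By (4), $|E\cup E^j|$ changes by at most $C\varepsilon$ when $j$ increases by one. It tends to $2|E|>1$ as $j\to\infty$. So for some $j$ we have $|E\cup E^j|=1-\alpha$ with $0\le\alpha\le C\varepsilon$. For this $j$, $|E\cap E^j|\ge1-4C_1\delta$. Submodularity of $J_\varepsilon$ and (12) give
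$$J_\varepsilon(E\cup E^j)\le2J_\varepsilon(E)-J_\varepsilon(E\cap E^j)\le\gamma+C\delta.$$
Finally, add a distant ball of volume at most $2\alpha$ so that the total volume is exactly $1$. By submodularity, (1) and (7), this costs at most $C\varepsilon^{1-1/n}\le C\delta$. ∎

## 4. Proof of Theorem A

### 4.1 Compactness

Let $\theta\le1$ and let $\Omega$ be bounded. Since $\Omega$ is Lipschitz, the perimeters of the sets $U_\varepsilon$ are bounded for small $\varepsilon$. So $[\chi_{U_\varepsilon}]_\varepsilon\le C$ by (1). Applying (7) to $\chi_{U_\varepsilon}\chi_E$ with $z=\sigma$, we get, for sets of finite energy,
$$\mathscr F_\varepsilon(E)\ge(1-\theta)\int_{\Omega_\sharp}|D\chi_E|\,d\mu_\varepsilon-C. \tag{13}$$
For $\Omega=\mathbb R^n$ this holds with $C=0$, by (7).

Now let $\theta<1$ and let $E_j$ have bounded energy. By (4), for $S\Subset\Omega$, small $h$ and large $j$,
$$\int_S|\chi_{E_j}(x+h)-\chi_{E_j}(x)|\,dx\le C(\varepsilon_j+|h|),$$
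with $C$ independent of $S$. The Riesz–Kolmogorov theorem gives a convergent subsequence. Its limit satisfies the same bound with $C|h|$ on the right, so it has finite perimeter in $\Omega$.

### 4.2 Sharpness of the threshold

*The case $\theta>1$.* By coarea, and passing to a complement if necessary, there is a periodic set $S$ with $\mathcal E_0(\chi_S)<0$. Let $\psi\in C_c^\infty(\Omega;[0,1])$ be nonzero. The product rule and periodic averaging give
$$\mathscr F_\varepsilon(\psi\chi_{\varepsilon S})\le[\psi]_\varepsilon+\frac1\varepsilon\Big(\mathcal E_0(\chi_S)\int\psi+o(1)\Big)\to-\infty.$$
By coarea, every ball $B\Subset\Omega$ therefore contains sets $S_\varepsilon$ with $\mathscr F_\varepsilon(S_\varepsilon)\to-\infty$.

Any set can be approximated by bounded sets $E'$ of finite perimeter that miss a small ball $B$. By (1) and Poincaré's inequality on each cell, $\mathscr F_\varepsilon(E')\le C\operatorname{Per}(E')$. Hence
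$$\mathscr F_\varepsilon(E'\cup S_\varepsilon)\le\mathscr F_\varepsilon(E')+\mathscr F_\varepsilon(S_\varepsilon)\to-\infty.$$
A diagonal argument proves part 1.

*The case $\theta=1$ and $\int k_0=\infty$.* Let $k_j=\min\{k_0,j\}\in L^1$. For $u\in X$,
$$\big\|u-u*k_j/\|k_j\|_1\big\|_{L^1(Q)}\le2\langle|Du|\rangle/\|k_j\|_1.$$
Convolution with $k_j$ is compact on $L^1(\mathbb T^n)$, and $\|k_j\|_1\to\infty$. By (5), mean-zero functions with $\langle|Du|\rangle\le1$ thus form a precompact set in $L^1(Q)$.

So the supremum defining $\theta$ is attained. By coarea there is a nontrivial periodic set $S$ with $\mathcal E_0(\chi_S)=0$, that is, $e_\sigma(\chi_S)=0$. By (7), $\mathscr F_\varepsilon(\psi\chi_{\varepsilon S})\le2[\psi]_\varepsilon\le C$. Take $\psi=1$ on a ball. Then suitable level sets $\varepsilon S\cap\{\psi>t_\varepsilon\}$ have bounded energy and no convergent subsequence. This completes part 4.

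### 4.3 The upper bound

Let $\theta\le1$ and let $E$ have finite perimeter in $\Omega$. If $\Omega=\mathbb R^n$, put $f=\chi_E$. Otherwise extend $\chi_E|_\Omega$ to a compactly supported $f\in BV(\mathbb R^n;[0,1])$ with $|\nabla f|(\partial\Omega)=0$; see [AFP, Proposition 3.21].

Fix $\eta$ and build $\tilde f$ as in §3.2, with $N=\lceil\varepsilon^{1/(2n)-1}\rceil$. Then $N\to\infty$, $N\varepsilon\to0$, and
$$\|\tilde f-\rho*f\|_\infty=O\big(\varepsilon(N\varepsilon)^{-n}\big)\to0.$$
By Lemma 4 and (3),
$$\mathscr F_\varepsilon(\tilde f)\le\int I_\varepsilon(a)\,d\mathfrak m(a)+b\cdot\nabla f(\Omega)+o(1),$$
where
$$I_\varepsilon(a)=\int_{\Omega_\sharp}\rho(x-a)\,\varepsilon|Dv_{\nu(a)}|(\tfrac x\varepsilon,\tfrac y\varepsilon)\,d\mu_\varepsilon+\int_{U_\varepsilon}\rho(x-a)(gu_{\nu(a)})(\tfrac x\varepsilon)\,dx.$$

By (10), $I_\varepsilon$ is uniformly bounded. If $a\in\Omega$, then $I_\varepsilon(a)=\mathcal E_{\nu(a)}(u_{\nu(a)})$ for small $\varepsilon$. If $\operatorname{dist}(a,\Omega)=2d>0$, then for small $\varepsilon$
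$$0\le I_\varepsilon(a)\le\langle|Dv_{\nu(a)}|\chi_{\{|x-y|\ge d/\varepsilon\}}\rangle\to0.$$
Dominated convergence gives $\limsup\mathscr F_\varepsilon(\tilde f)\le\mathscr F(E)+\eta\,\mathfrak m(\Omega)$.

Let $E_t=\{\tilde f>t\}$. Then $\int_0^1\mathscr F_\varepsilon(E_t)\,dt\le\mathscr F_\varepsilon(\tilde f)+o(1)$. For $\Omega=\mathbb R^n$ this follows from (7). For bounded $\Omega$ it follows from coarea and (13), since $-o(1)\le\tilde f\le1+o(1)$. By Lemma 4, some $t=t_\varepsilon\in(0,1)$ therefore satisfies
$$\mathscr F_\varepsilon(E_t)+(N\varepsilon)^{-1/2}|(E_t\Delta E)\cap\Omega|\le\mathscr F(E)+\eta\,\mathfrak m(\Omega)+o(1).$$
By (13), these sets converge to $E$ in $L^1(\Omega)$. A diagonal argument in $\eta$ gives a recovery sequence.

### 4.4 The lower bound

Let $\theta\le1$. Let $f_\varepsilon=\chi_{E_\varepsilon}\to\chi_E$, where each $E_\varepsilon$ has finite energy and $E$ has finite perimeter in $\Omega$.

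*Interior estimate.* We claim that, for $\psi\in C_c^\infty(\Omega;[0,1])$,
$$\liminf J_\varepsilon^\psi(f_\varepsilon)\ge\int_{\partial^*E}\psi\,\phi(\nu_E)\,d\mathcal H^{n-1}. \tag{14}$$
Write $\psi=\sum_i\psi_i$ as a finite sum of smooth nonnegative functions, and pick $\xi_i\in W$. Apply (9) to each $\psi_i$ with a flow of flux $\xi_i$, and drop the excess. Lemma 3 gives
$$\liminf J_\varepsilon^\psi(f_\varepsilon)\ge-\sum_i\int_E\xi_i\cdot\nabla\psi_i=\sum_i\int_{\partial^*E}\psi_i\,\xi_i\cdot\nu_E.$$
Take the $\xi_i$ to be an $\eta$-net of $W$. Partition $\partial^*E\cap\Omega$ into Borel sets $S_i$ on which $\xi_i\cdot\nu_E\ge\phi(\nu_E)-\eta$. Let $\psi_i\to\psi\chi_{S_i}$ in $L^1(\mathcal H^{n-1}\llcorner\partial^*E)$, and then let $\eta\to0$. This proves (14).

*The whole space.* By (7) and (9),
$$J_\varepsilon(f_\varepsilon)\ge\int\bar\psi\,e_\sigma(f_\varepsilon)\,d\mu_\varepsilon=J^\psi_\varepsilon(f_\varepsilon)+\int f_\varepsilon(x)\,\sigma D\psi\,d\mu_\varepsilon.$$
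By (14) and Lemma 3, the lower limit is at least $\int_{\partial^*E}\psi\,\phi_0(\nu_E)$. Letting $\psi\uparrow1$ proves part 2.

*Bounded $\Omega$.* Condition (B) is the lower bound at $E=\emptyset$ and at $E=\mathbb R^n$, so it is necessary. Assume (B) and fix $\eta>0$. There is $\eta'>0$ such that
$$\mathscr F_\varepsilon(S)\ge-\eta\quad\text{if }\varepsilon<\eta'\text{ and }\min\{|\Omega\cap S|,|\Omega\setminus S|\}<\eta'. \tag{15}$$

Choose $\psi\in C_c^\infty(\Omega;[0,1])$ with $|\Omega\cap\{\psi<1\}|<\eta'$ and $\int_{\partial^*E\cap\Omega}(1-\psi)<\eta$. Mollifying the extension from §4.3, we find $\zeta\in C_c^\infty(\mathbb R^n;[0,1])$ with
$$\int_\Omega(1-\psi)|\nabla\zeta|<\eta,\qquad\int|\chi_E-\zeta||\nabla\psi|<\eta,\qquad\Big|\int_\Omega\nabla\zeta-\int_{\partial^*E\cap\Omega}\nu_E\Big|<\eta.$$

Put $r_\varepsilon=(1-\psi)(f_\varepsilon-\zeta)$, so that $f_\varepsilon=\psi f_\varepsilon+r_\varepsilon+(1-\psi)\zeta$. For small $\varepsilon$, the product rule gives
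$$\begin{aligned}\mathscr F_\varepsilon(f_\varepsilon)\ge{}&J^\psi_\varepsilon(f_\varepsilon)+\mathscr F_\varepsilon(r_\varepsilon)+\int_{U_\varepsilon}g_\varepsilon(1-\psi)\zeta\\&-\int_{\Omega_\sharp}(1-\bar\psi)|D\zeta|\,d\mu_\varepsilon-\int|f_\varepsilon-\zeta|(x)\,|D\psi|\,d\mu_\varepsilon.\end{aligned}$$
We estimate the five terms in order.

- The first is controlled by (14).
- By coarea and (15), $\mathscr F_\varepsilon(r_\varepsilon)=\int_{-1}^1\mathscr F_\varepsilon(\{r_\varepsilon>t\})\,dt\ge-2\eta$.
- By (3), the third tends to $b\cdot\int_\Omega\nabla\zeta$.
- On $\Omega_\sharp$ we have $1-\bar\psi\le2\,\overline{(\chi_\Omega-\psi)}$ whenever $|x-y|<\operatorname{dist}(\operatorname{supp}\psi,\Omega^c)$. By (2) and Lemma 3, the fourth integral has upper limit at most $C\eta$.
- By Lemma 3, so does the fifth.

Thus $\liminf\mathscr F_\varepsilon(E_\varepsilon)\ge\mathscr F(E)-C\eta$. This proves part 3 and completes Theorem A. ∎

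### 4.5 Condition (B) is not automatic

Let $K=\chi_{\{|x-y|<1/10\}}$ and $c=\int_{|h|<1/10}(h_1)_+\,dh$. Let $s$ be the $1$-periodic function equal to $1$ on $(\frac14,\frac34)$ and to $-1$ on the rest of $[0,1]$. Put
$$\sigma(x,y)=\tfrac34\,s\big(\tfrac{x_1+y_1}2\big)\operatorname{sign}(x_1-y_1),\qquad g(x)=-\int\sigma K\,dy.$$
Then $\sigma$ is a flow, so $\theta\le\frac34$. By antisymmetry, only pairs crossing $x_1=\frac12$ or $x_1=1$ contribute to $\int_{Q\cap\{x_1>1/2\}}g$, and this integral equals $-\frac32c$.

Take $\Omega=Q$, $\varepsilon=1/j$ and $S_\varepsilon=\{x_1>1-\varepsilon/2\}$. Then $|S_\varepsilon\cap Q|\to0$, while $\mathscr F_\varepsilon(S_\varepsilon)\le c-\frac32c+O(\varepsilon)$.

## 5. Proof of Theorem D

Suppose first that $\theta>1$. By §4.2 and scaling, some bounded set $S$ has $J_1(S)<0$. If $E$ is planelike, an integer translate of $S$ lies in $E^c$. Adding it to $E$ lowers the energy, so $E$ is not a class-A minimizer.

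From now on $\theta<1$. By homogeneity we may take $|p|=1$.

**Existence.** Let $\mathcal E_p(u)\le\phi(p)+\eta$ with $0\le\eta\le1$, and normalize $u$ to have median $0$ on $Q$. By (5) and (6), $\|u\|_{L^1(Q)}\le C$. For $t>0$ put
$$w=(u-t)_+,\qquad m(t)=|Q\cap\{u>t\}|\le C/t.$$
Since $|Du|=|D(u-w)|+|Dw|$, we have
$$|D(\ell_p+u)|-|D(\ell_p+u-w)|\ge|Dw|-2|x-y|\chi_{\{Dw\ne0\}}.$$
Therefore $\eta\ge\mathcal E_p(u)-\mathcal E_p(u-w)\ge(1-\theta)\langle|Dw|\rangle-Cm(t)$. As $w$ vanishes on half of $Q$, (5) gives
$$\int_Qw\le C\langle|Dw|\rangle\le C(m(t)+\eta). \tag{16}$$

The same holds for $-u$, on replacing $(p,g)$ by $(-p,-g)$. So minimizing sequences are uniformly integrable, and have weak limit points in $L^1(Q)$. The functional $\mathcal E_p$ is convex, and it is $L^1$-lower semicontinuous by Fatou's lemma. Hence these limit points are minimizers.

**Calibrated sets.** Say that a flow $z$ *calibrates* $E$ if $\int_{B_\sharp}|D\chi_E|\,d\mu<\infty$ for all balls $B$, and $e_z(\chi_E)=0$ $\mu$-a.e.

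Such a set is a class-A minimizer. Indeed, if $F\Delta E\subset B$ and $F$ has finite energy in $B$, then (7) gives
$$\int_{B_\sharp}(|D\chi_F|-|D\chi_E|)\,d\mu\ge\int zD(\chi_F-\chi_E)\,d\mu=-\int g(\chi_F-\chi_E).$$

Whenever (9) applies, it implies
$$\int\bar\psi|Df|\,d\mu\le\int\bar\psi\,e_z(f)\,d\mu+\int|f(x)||D\psi|\,d\mu+\|g\|_\infty\int\psi|f|. \tag{17}$$
By (17) and Fatou's lemma, the family of sets calibrated by $z$ is closed in $L^1_{\rm loc}$.

Let $Z_p$ be the set of flows with flux in $\partial\phi(p)=\{\xi\in W:\xi\cdot p=\phi(p)\}$. It is nonempty by Lemma 2. Let $u$ minimize $\mathcal E_p$, let $v=\ell_p+u$, and let $z\in Z_p$. By (6),
$$zDv=|Dv|\qquad\mu\text{-a.e.} \tag{18}$$
By coarea, $z$ calibrates $\{v>t\}$ for a.e. $t$. By closedness, it calibrates $\{v>t\}$ and $\{v\ge t\}$ for every $t$.

**Boundedness.** Let $u$ be a minimizer with median $0$. By symmetry, it suffices to bound $u$ from above.

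Put $N_x=\{y:|x-y|\ge t\text{ or }u(y)\ge t\}$. The periodic set $\{u\ge t\}$ has density at most $C/t$. So for any fixed $0\le k_*\in L^1$,
$$\sup_x\int_{N_x}k_*(x-y)\,dy\le\eta_*(t)\to0\qquad(t\to\infty),$$
with $\eta_*$ independent of $p$ and $u$. If $u(x)>2t$ and $y\notin N_x$, then $v(x)>v(y)$. By (18), $z=1$ at $\mu$-a.e. such pair. Let $w=(u-2t)_+$.

*Case (a).* Take $k_*=k$. Then
$$0=\langle(z-\sigma)Dw\rangle=\int_Qw(x)\int(z-\sigma)K\,dy\,dx\ge\big((1-\theta)\|k_0\|_1-3\eta_*(t)\big)\int_Qw.$$
So $w=0$ once $t$ exceeds a constant independent of $p$.

*Case (b).* By case (a), we may assume $K=K(x-y)$ with $\int K=\infty$. Take $k_*=\min\{K,j\}$, with $j$ so large that $\|k_*\|_1\ge\|g\|_\infty+1$. Let $s=\operatorname{sign}D\ell_p$. By (18),
$$(z-s)Du=(z-s)(Dv-D\ell_p)\ge0.$$
Since $Dw$ is pointwise a nonnegative multiple of $Du$, we get $zDw\ge sDw$. By translation invariance and periodicity,
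$$\iint_{Q\times\mathbb R^n}s\,Dw\,(K-k_*)(x-y)\,dx\,dy=0.$$
Hence the part $K-k_*$ of the kernel contributes nonnegatively to $\langle zDw\rangle$. It follows that
$$0=\langle zDw\rangle+\int_Qgw\ge\int_Qw(x)\Big(\int z\,k_*(x-y)\,dy+g(x)\Big)dx\ge(1-2\eta_*(t))\int_Qw.$$
Again $w=0$ for a fixed large $t$.

*Case (c).* Let $I(t)=\int_Q(u-t)_+$, so that $I'=-m$ a.e. The fractional Sobolev inequality on the torus and (16) with $\eta=0$ give
$$\|(u-t)_+\|_{L^{n/(n-s)}(Q)}\le Cm(t).$$
By Hölder's inequality, $I\le C(-I')^{1+s/n}$. Since $I(0)\le C$, the function $I$ vanishes beyond a fixed constant. ∎

## 6. Proof of Theorem E

Call $G=\{v=t\}$ a *plateau* if $|G|>0$. Let $T$ be a set of representatives of $\mathbb Z^n/L_p$. Then $\Pi=\bigcup_{\lambda\in T}(Q+\lambda)$ is a fundamental domain for $L_p$. The sets $G-\lambda=\{v=t-p\cdot\lambda\}$, for $\lambda\in T$, are disjoint. Hence
$$|G\cap\Pi|\le1. \tag{19}$$

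### 6.1 Part 1

Let $z,z'\in Z_p$, put $w=z-z'$, and let $q\perp V_p$. We must show that $\langle wD\ell_q\rangle=0$.

By (18), $w$ vanishes $\mu$-a.e. outside $\bigcup_GG\times G$, where $G$ ranges over the countably many plateaus. Fix a plateau $G$. It is the difference of two calibrated sets, so (7) applies to $\psi\chi_G$ for $\psi\in C_c^\infty$. This gives
$$\int_{G\times G}wD\psi\,d\mu=0.$$

Write $x=x'+x''\in V_p\oplus V_p^\perp$. Choose $\beta\in C_c^\infty(V_p)$ whose $L_p$-translates sum to $1$. Choose $\Psi\in C_c^\infty(V_p^\perp)$ equal to $\ell_q$ near $0$, and let $\Psi_R(x)=R\Psi(x''/R)$. Taking $\psi=\beta(x')\Psi_R(x)$ and summing over the translates of $\Pi$, we get
$$\int_{(G\cap\Pi)\times G}wD\Psi_R\,d\mu=0.$$

The functions $\Psi_R$ are uniformly Lipschitz and tend to $\ell_q$. By (19), (K) and dominated convergence,
$$0=\int_{(G\cap\Pi)\times G}wD\ell_q\,d\mu=\sum_{\lambda\in T}\big\langle wD\ell_q\,\chi_{(G-\lambda)\times(G-\lambda)}\big\rangle.$$
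Summing over the $\mathbb Z^n$-orbits of plateaus finishes the proof.

### 6.2 Part 2

From now on $K>0$ a.e., so $\mu$ and Lebesgue measure have the same null sets.

Suppose that $\phi(p+q)=\phi(p)+\phi(q)$ with $q\ne0$. Any $\xi\in\partial\phi(p+q)$ then lies in $\partial\phi(p)\cap\partial\phi(q)$, so some flow belongs to $Z_p\cap Z_q$. Let $v'=\ell_q+u'$, where $u'$ minimizes $\mathcal E_q$. By (18), $Dv\,Dv'\ge0$ a.e.

If $q$ is not a positive multiple of $p$, there is $\lambda\in\mathbb Z^n$ with $p\cdot\lambda>0>q\cdot\lambda$. Then $(Dv\,Dv')(x+j\lambda,y)\to-\infty$ as $j\to\infty$, a contradiction.

By (8), $W$ has nonempty interior. We have just shown that each boundary point of $W$ has a unique outer normal. So $\partial W$ is $C^1$.

### 6.3 Part 3

Fix $z\in Z_p$. For any two sets $E$ and $F$,
$$e_z(\chi_E)+e_z(\chi_F)=2\qquad\text{on }(E\setminus F)\times(F\setminus E). \tag{20}$$
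So the sets calibrated by $z$ are totally ordered.

**Step 1: $\mathcal M_p$ is the family of $L_p$-periodic sets other than $\emptyset,\mathbb R^n$ that are calibrated by $z$.**

Such a set $E$ is comparable with every $\{v>s\}$. Hence $t=\operatorname{ess\,inf}_Ev$ is finite, and $\{v>t\}\subset E\subset\{v\ge t\}$. Thus $E\in\mathcal M_p$.

Conversely, let $E\in\mathcal M_p$ correspond to the level $t$. Put $G=\{v=t\}$ and $d=\dim V_p$. Take $\psi\in C_c^\infty(B_{2R};[0,1])$ with $\psi=1$ on $B_R$ and $|\nabla\psi|\le2/R$. Let
$$f=(1-\psi)\chi_E+\psi\chi_{\{v>t\}}.$$
By coarea, the minimality of $E$, and (7), we have $\int(e_z(f)-e_z(\chi_E))\,d\mu\ge0$. On the other hand,
$$e_z(f)\le(1-\bar\psi)e_z(\chi_E)+2\bar\chi_G|D\psi|.$$
Moreover, $\sum_{\lambda\in L_p}|\nabla\psi(\cdot+\lambda)|\le C_pR^{d-1}$ for $R\ge1$. Using (19), we obtain
$$\int\bar\psi\,e_z(\chi_E)\,d\mu\le2\int\chi_G(x)|D\psi|\,d\mu\le C_pR^{d-1}.$$
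If $e_z(\chi_E)\not\equiv0$, then by $L_p$-periodicity the left side is at least $cR^d$ for large $R$. This is impossible, so $z$ calibrates $E$.

In particular, $\mathcal M_p$ is totally ordered and independent of $u$, and every flow in $Z_p$ calibrates all its elements.

**Step 2: no gap implies differentiability.**

Let $\pi$ be the standard Gaussian measure. The map $E\mapsto\pi(E)$ is an isometry from the chain $\mathcal M_p\cup\{\emptyset,\mathbb R^n\}\subset L^1(\pi)$ into $[0,1]$. Its range is closed. The level sets of $v$ show that the range accumulates at $0$ and at $1$. If there is no gap, the range is therefore all of $[0,1]$.

The elements of measure $j/N$ then cut $\mathbb R^n$ into $N$ pieces of measure $1/N$. All flows in $Z_p$ agree on pairs of points lying in different pieces. So any two of them agree outside a set of $\pi\otimes\pi$-measure $1/N$, for every $N$. Hence $\partial\phi(p)$ is a single point.

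**Step 3: a gap implies maximal dimension.**

Let $E^-\subsetneq E^+$ be a gap, and suppose that $\dim\partial\phi(p)<\dim V_p$. Then there is $q\in V_p\setminus\{0\}$ such that $\xi\cdot q$ is constant for $\xi\in\partial\phi(p)$. Let $v_\tau=\ell_{p+\tau q}+u_\tau$, where $u_\tau$ minimizes $\mathcal E_{p+\tau q}$. By (6),
$$\langle e_z(v_\tau)\rangle=\phi(p+\tau q)-\xi(z)\cdot(p+\tau q)=o(|\tau|)\qquad(\tau\to0). \tag{21}$$

Choose $\lambda_0\in L_p$ with $q\cdot\lambda_0>0$, and a bounded set $S\subset E^+\setminus E^-$ of positive measure. For $\tau>0$, let $m_\tau$ be a median of $v_\tau$ on $S$. For every $s\in(m_\tau,m_\tau+\tau q\cdot\lambda_0)$, the set $H=\{v_\tau>s\}$ satisfies
$$|H\cap S|\le\tfrac12|S|\le|H\cap(S+\lambda_0)|,\qquad H+\lambda\subset H\ \text{ for }\lambda\in L_p\text{ with }q\cdot\lambda\ge0. \tag{22}$$
This interval of levels has length proportional to $\tau$. By coarea and (21), we can choose one such set $H_\tau$, of locally finite energy, with
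$$\int\exp(-|x|)\,e_z(\chi_{H_\tau})\,d\mu\to0\qquad(\tau\to0).$$

We claim that a subsequence converges in $L^1_{\rm loc}$. Pass to a sequence $H_i$ along which $|H_i\cap B_R|$ converges for every integer $R$. By (20) and the positivity of $K$,
$$|(H_i\setminus H_j)\cap B_R|\cdot|(H_j\setminus H_i)\cap B_R|\to0\qquad(i,j\to\infty).$$
The difference of the two factors also tends to $0$. So both factors tend to $0$, which proves the claim.

The limit $H^+$ satisfies (22). By (17) and Fatou's lemma, it is calibrated by $z$, so it is comparable with $E^\pm$. Both $S$ and $S+\lambda_0$ lie in $E^+\setminus E^-$, so (22) forces
$$E^-\subsetneq H^+\subsetneq E^+.$$

By (22), the decreasing intersection $\bigcap_{j\ge0}(H^++j\lambda_0)$ equals $\bigcap_{\lambda\in L_p}(H^++\lambda)$. It is $L_p$-periodic and calibrated by $z$, and it lies between $E^-$ and $H^+$. Since $(E^-,E^+)$ is a gap,
$$\bigcap_{j\ge0}(H^++j\lambda_0)=E^-.$$

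The same construction with $(-q,-\lambda_0)$ gives a set $H^-\supsetneq E^-$, calibrated by the same flow $z$, with
$$H^--\lambda_0\subset H^-,\qquad\bigcap_{j\ge0}(H^--j\lambda_0)=E^-.$$

The sets $H^+$ and $H^-$ must be comparable. If $H^-\subset H^+$, then $H^-\subset H^-+j\lambda_0\subset H^++j\lambda_0$ for all $j\ge0$. This gives $H^-\subset E^-$, a contradiction. The case $H^+\subset H^-$ is symmetric.

### 6.4 Part 4

Fix a primitive vector $p\in\mathbb Z^n$. On the open convex set $\{\theta<1\}$ of continuous mean-zero forcings, the function $g\mapsto\phi(p)$ is concave and bounded, hence continuous.

Mazur's theorem says that a continuous convex function on an open convex subset of a separable Banach space is Gâteaux differentiable on a dense $G_\delta$. Every minimizer of $\mathcal E_p$ is a supergradient of $g\mapsto\phi(p)$. So for $g$ in a residual set, the minimizer is unique up to constants, simultaneously for all primitive $p$. Fix such a $g$.

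Choose $\lambda\in\mathbb Z^n$ with $p\cdot\lambda=1$. For $E\in\mathcal M_p$, the sets $E+j\lambda$ decrease in $j$. Define
$$v_E(x)=\max\{j\in\mathbb Z:x\in E+j\lambda\}.$$
Then $v_E-v$ is bounded, $v_E-\ell_p$ is periodic, and $e_z(v_E)=0$ by Step 1.

For $0\le\psi\in C_c^\infty$ we have $\int|v_E(x)||\psi(x)-\psi(x+h)|\,dx\le C|h|$. Applying (17) to the truncations of $v_E$ therefore gives $\langle|Dv_E|\rangle<\infty$. By (6), $v_E-\ell_p$ minimizes $\mathcal E_p$.

By uniqueness, any two of the functions $v_E$ differ by an integer constant. Thus $\mathcal M_p=\{E+j\lambda:j\in\mathbb Z\}$, which has gaps. By part 3, the face $\partial\phi(p)$ of $W$ has dimension $n-1$. ∎

## References

[AB] G. Alberti, G. Bellettini, *A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies*, European J. Appl. Math. 9 (1998).

[AFL] R. Alicandro, G. Fusco, C. Leone, *Nonlocal-to-local variational limits of energies on partitions*, arXiv:2610.23389.

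[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AuB] F. Auer, V. Bangert, *Differentiability of the stable norm in codimension one*, Amer. J. Math. 128 (2006).

[Ca] X. Cabré, *Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory*, Ann. Mat. Pura Appl. 199 (2020).

[CGN] A. Chambolle, M. Goldman, M. Novaga, *Plane-like minimizers and differentiability of the stable norm*, J. Geom. Anal. 24 (2014).

[CK] A. Chambolle, L. Kreutz, *Crystallinity of the homogenized energy density of periodic lattice systems*, arXiv:2106.08111.

[CL] L. Caffarelli, R. de la Llave, *Planelike minimizers in periodic media*, Comm. Pure Appl. Math. 54 (2001).

[CT] A. Chambolle, G. Thouroude, *Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem*, Netw. Heterog. Media 4 (2009).

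[CV] M. Cozzi, E. Valdinoci, *Planelike minimizers of nonlocal Ginzburg–Landau energies and fractional perimeters in periodic media*, arXiv:1802.01564.

[DNVV] S. Dipierro, M. Novaga, E. Valdinoci, R. Villa, *Non-local planelike minimizers and Γ-convergence of periodic energies to a local anisotropic perimeter*, arXiv:2601.08677.

[FMP] A. Figalli, F. Maggi, A. Pratelli, *A mass transportation approach to quantitative isoperimetric inequalities*, Invent. Math. 182 (2010).

[Ma] R. Mañé, *Generic properties and problems of minimizing measures of Lagrangian systems*, Nonlinearity 9 (1996).

[Pa] V. Pagliari, *Halfspaces minimise nonlocal perimeter: a proof via calibrations*, Ann. Mat. Pura Appl. 199 (2020).

[ZP] V. V. Zhikov, S. E. Pastukhova, *Operator estimates in homogenization theory*, Russian Math. Surveys 71 (2016).
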